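\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\x}{\mathfrak{x}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\sat}{\mathrm{sat}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
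\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}

\title{Uniform bounds for local cohomology and Lyubeznik numbers of $F$-pure rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R=S/I$ be an $F$-pure quotient of an $F$-finite regular local ring of dimension $n$. We determine the largest possible length of $\HH^{n-j}_I(S)$, as an $F$-module and as a $D$-module, in terms of $n$, $j$ and the splitting dimension of $R$, and we describe the ideals that attain it. We show that the Lyubeznik table of $R$ is dominated by a shift of the table of its localization at the splitting prime. Finally, we bound every Lyubeznik number of $R$ in terms of the same data. These last bounds are sharp on the diagonal and have the correct order of growth elsewhere.
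\end{abstract}

\maketitle

\section{Introduction}

Let $(S,\n,k)$ be an $F$-finite regular local ring of characteristic $p>0$ and dimension $n$, and let $I\subseteq\n$ be a nonzero ideal. The modules $\HH^{n-j}_I(S)$ have finite Bass numbers \cite{HS93}, and finite length both as $F$-modules and as $D$-modules \cite{Lyu97}. In general, their size cannot be bounded in terms of $n$, as one sees by taking many lines through a point of the plane. The purpose of this article is to show that it can be when $R=S/I$ is $F$-pure.

For such rings, De Stefani, Grifo and N\'u\~nez-Betancourt proved that the support of each simple $F$-module factor of $\HH^{n-j}_I(S)$ is defined by a compatible prime \cite[Theorem A]{DGN21}. This locates the factors, but does not say how many there are. Our first result counts them. We write $\cP(R)$ for the splitting prime of $R$, $P$ for its preimage in $S$, and $s=\dim S/P$ for the splitting dimension. A binomial coefficient with negative lower entry is zero.

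\begin{theoremx}[see Theorems \ref{ThmFactors} and \ref{ThmEquality}]\label{MainLength}
Suppose that $R$ is $F$-pure, and let $0\le j<n$. The $F$-module $\HH^{n-j}_I(S)$ has at most $\binom{n-s}{t-s}\binom{n-t-1}{j-t}$ composition factors with support of dimension $t$, even if each factor is counted with its rank. Its length, as an $F$-module or as a $D$-module, is at most
\[
\sum_{t=s}^{j}\binom{n-s}{t-s}\binom{n-t-1}{j-t}.
\]
For $j\ge s$, the length equals this sum if and only if $IS_P$ is generated by the squarefree monomials of degree $j-s+1$ in a regular system of parameters of $S_P$. This happens for every choice of $0\le s\le j<n$.
\end{theoremx}

Katzman, Ma, Smirnov and Zhang \cite{KMSZ18} bounded the $D$-module length over a polynomial ring in terms of the degrees of the generators of $I$. They also gave lower bounds for $F$-pure rings, and related the length to Frobenius stable parts, a relation studied further by Hunter and Witt \cite{HW26}. To our knowledge, no upper bound in terms of $n$ was known for $F$-pure rings. For monomial ideals the numbers in Theorem \ref{MainLength} are computed by simplicial homology \cite{AGZ03}, and the bound is elementary. In general, its first binomial coefficient comes from the bound of Schwede and Tucker on the number of compatible primes \cite{ST10}, in the stronger form due to Huneke and Watanabe \cite{HW15}. The new point is the second coefficient, which limits the contribution of a single prime.

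We next consider the Lyubeznik numbers $\lambda_{i,j}(R)=\dim_k\Ext^i_S(k,\HH^{n-j}_I(S))$ of \cite{Lyu93}. By \cite[Theorem B]{DGN21}, the first $s$ rows and columns of the Lyubeznik table of an $F$-pure ring vanish. We extend this to a statement about every entry, with the convention that Lyubeznik numbers with a negative index are zero.

\begin{theoremx}[see Theorem \ref{ThmLocalization}]\label{MainLocalization}
If $R$ is $F$-pure, then $\lambda_{i,j}(R)\le\lambda_{i-s,j-s}(R_{\cP(R)})$ for all $i$ and $j$.
\end{theoremx}

The inequality can be strict (Example \ref{ExStrict}). It is a special feature of the splitting prime, since Lyubeznik numbers may go up or down under localization, even for Stanley--Reisner rings \cite{BNY15}. The same paper bounds these numbers by the Betti numbers of the modules $\Ext^{n-j}_S(R,S)$. For $F$-pure rings we obtain bounds that do not depend on $I$.

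\begin{theoremx}[see Theorems \ref{ThmEntries} and \ref{ThmDiagonal}]\label{MainLyubeznik}
If $R$ is $F$-pure and $0\le i\le j<n$, then
\[
\lambda_{i,j}(R)\le\binom{n-s}{i-s}\binom{n-i-1}{j-i},
\qquad\text{and}\qquad
\lambda_{j,j}(R)\le\frac1{j-s}\binom{n-s}{j-s-1}\quad\text{if }j>s.
\]
\end{theoremx}

For fixed $j$ and $s$ with $j\ge s+2$, the second bound is attained for infinitely many $n$. For fixed $s\le i<j$, the first has the correct order of growth $n^{j-s}$ (see Subsection \ref{SubsecExamples}). No grading is assumed. The main tool is a Brian\c con--Skoda theorem for general sequences that are shorter than a system of parameters.

Two problems remain open. We do not determine the exact maximum of $\lambda_{i,j}$ for $i<j$. We also do not know whether the bounds, with $s$ replaced by $0$, hold for $F$-injective rings. Our proof would require an answer to the question of Huneke and Watanabe \cite[Remark 3.4]{HW15} on the Brian\c con--Skoda theorem for such rings. Their multiplicity bound is known for generalized Cohen--Macaulay $F$-injective rings \cite{KZ19} and for Du Bois singularities \cite{Par25}.

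\section{General sections of $F$-pure rings}

\subsection{Background on $F$-purity and compatible ideals}\label{SubsecBackground}

We keep the notation of the introduction, and assume throughout that $R$ is $F$-pure and $0\le j<n$. We write $q=p^e$, and set
\[
b(n,i,j)=\binom ni\binom{n-i-1}{j-i}.
\]
The dimension of an ideal $J\subseteq S$ means $\dim S/J$.

The Peskine--Szpiro functor $\cF^e$ is exact, because $S$ is regular. For $z\in M$, let $z^{[q]}=1\otimes z\in\cF^eM$. By flatness, $\ann(z^{[q]})=\ann(z)^{[q]}$. Hence
\begin{equation}\label{EqInjective}
u\notin\n^{[q]}\ \text{ and }\ uz^{[q]}=0\quad\Longrightarrow\quad z=0.
\end{equation}

Let $U_q=(I^{[q]}:I)$. By Fedder's criterion \cite{Fed83}, $F$-purity means that $U_q\not\subseteq\n^{[q]}$ for one, equivalently every, $q>1$. We call an ideal $J\supseteq I$ \emph{compatible} if $J/I$ is preserved by all $R$-linear maps $F^e_*R\to R$. Equivalently, $U_qJ\subseteq J^{[q]}$ for all $q$ \cite{Sch10}. If $J$ is proper and compatible, then $S/J$ is $F$-pure, so $J$ is radical. Sums, intersections and minimal primes of compatible ideals are compatible. The ideal
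\[
P=\{c\in S\mid cU_q\subseteq\n^{[q]}\text{ for all }q\}
\]
is prime, and $P/I=\cP(R)$ \cite{AE05}. It contains every proper compatible ideal.

An $F$-pure local ring of dimension $t$ and embedding dimension at most $n$ has multiplicity at most $\binom nt$ \cite[Theorem 3.1]{HW15}. Applying this to an intersection of compatible primes, as in \cite[Remark 3.4]{HW15}, gives
\begin{equation}\label{EqHW}
\sum_{Q\text{ compatible prime},\ \dim S/Q=t}e(S/Q)\le\binom nt.
\end{equation}

\begin{remark}\label{RemBaseChange}
There is a flat local map from $S$ to a power series ring $S'$ in $n$ variables over $\overline k$, such that $\n S'$ is the maximal ideal. It preserves lengths and Lyubeznik numbers. Since $(I^{[q]}S':IS')=U_qS'$, the ring $S'/IS'$ is $F$-pure, and its splitting prime lies over $P$.
\end{remark}

In the rest of this section, $S$ is a power series ring over an algebraically closed field $k$.

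\subsection{A Brian\c con--Skoda theorem for general sequences}

Given $x_1,\dots,x_n\in\n$, we write $\x_r=(x_1,\dots,x_r)$. For a submodule $V\subseteq M$, we set $V^{\sat}=(V:_M\n^\infty)$. Recall that the sequence is \emph{filter regular} on $M$ if each $x_r$ avoids the nonmaximal associated primes of $M/\x_{r-1}M$. In this case, the higher Koszul homology of $x_1^q,\dots,x_r^q$ on $M$ has finite length.

\begin{lemma}\label{LemGeneral}
Given finitely many finitely generated $S$-modules, there are a regular system of parameters $x_1,\dots,x_n$ and an integer $c\ge0$ with the following property. For each of the given modules $M$, the sequence is filter regular on $M$, and
\[
\n^bM\cap(\x_r^{[q]}M)^{\sat}\subseteq\x_r^{[q]}\n^{b-q}M
\]
for all $0\le r\le n$, all $q$, and all $b\ge rq+c$. For $r=0$ the right-hand side is zero.
\end{lemma}

We say that such a sequence is \emph{general} for the given modules.

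\begin{proof}
Let $\cS=S[\n T]$, and consider the graded $\cS$-modules $\cR=\bigoplus_{b\ge0}\n^bM\,T^b$ and $\gr M$. In this proof, torsion means $\cS_+$-torsion. Put $X_l=x_lT$.

Choose $x_l$ inductively, outside $\x_{l-1}+\n^2$ and the nonmaximal associated primes of $M/\x_{l-1}M$. Require also that $X_l$ avoid the associated primes of $\cR/(X_1,\dots,X_{l-1})\cR$ and of $\gr M/(X_1,\dots,X_{l-1})\gr M$ that do not contain $\cS_+$. This amounts to avoiding finitely many proper subspaces of $\n/\n^2$. Then $X_1,\dots,X_r$ is a weakly regular sequence on $\cR$ and on $\gr M$ at every prime not containing $\cS_+$.

Let $\N_q=\cR/(X_1^q,\dots,X_r^q)\cR$. Choose $c$ so that the torsion of $\N_1$ vanishes in degrees at least $c$, for all $r$ and $M$. Adjoining the monomials in $X_1,\dots,X_r$ one at a time gives a filtration of $\N_q$ whose factors are quotients of modules $\N_1(-a)$, with $0\le a\le rq$. By weak regularity, the kernels of these quotient maps are torsion. So the torsion of each factor is a quotient of the torsion of $\N_1(-a)$. It follows that the torsion of $\N_q$ vanishes in degrees at least $rq+c$.

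Next, for fixed $q$ and all $b\gg0$ we have
\begin{equation}\label{EqStrict}
\x_r^{[q]}M\cap\n^bM=\x_r^{[q]}\n^{b-q}M.
\end{equation}
Indeed, by the Artin--Rees lemma an element on the left is $\sum x_l^qz_l$ with $z_l\in\n^aM$, where $b-a$ is bounded independently of $b$. If $a<b-q$, the classes of the $z_l$ in $\gr_aM$ form a Koszul $1$-cycle for $X_1^q,\dots,X_r^q$. The Koszul homology is torsion and $a$ is large, so this cycle is a boundary. We may therefore change the $z_l$ by Koszul relations so that they lie in $\n^{a+1}M$. Repeating this proves \eqref{EqStrict}.

Finally, let $z\in\n^bM\cap(\x_r^{[q]}M)^{\sat}$. By \eqref{EqStrict}, $\n^az\subseteq\x_r^{[q]}\n^{a+b-q}M$ for $a\gg0$. Thus the class of $zT^b$ in $\N_q$ is torsion, and it vanishes if $b\ge rq+c$.
\end{proof}

For $j=\dim R$, the next result is the Brian\c con--Skoda theorem of \cite[Theorem 3.2]{HW15}, and we use $F$-purity in the same way.

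\begin{proposition}\label{PropBS}
If $x_1,\dots,x_n$ is general for $R$, then $(I+\x_j)^{\sat}\cap\n^{j+1}\subseteq I+\x_j$.
\end{proposition}

\begin{proof}
If $z$ lies in the intersection, then $z^q\in(I+\x_j^{[q]})^{\sat}\cap\n^{(j+1)q}$. Lemma \ref{LemGeneral} gives $z^q\in I+\x_j^{[q]}$ for $q\ge c$. Ideals of an $F$-pure ring are Frobenius closed, so $z\in I+\x_j$.
\end{proof}

We now turn this containment into a count. The comparison of subquotients with antichains goes back to J. Watanabe's work on Dilworth numbers \cite{Wat87}. Set
\[
\fb_0=\x_j,\qquad \fb_i=\x_{i-1}+(x_i,\dots,x_j)^{i+1}\quad\text{for }1\le i\le j.
\]

\begin{proposition}\label{PropCount}
Let $x_1,\dots,x_n$ be general for $R$, and let $0\le i\le j$. Every subquotient of $\Ext^{n-j}_S(R,S/\fb_i)$ that is killed by $\n$ has dimension at most $b(n,i,j)$.
\end{proposition}

\begin{proof}
Write $y_1,\dots,y_{n-j}$ for $x_{j+1},\dots,x_n$. Let $A=k[[y]]\cong S/\x_j$, and let $\overline I\subseteq A$ be the image of $I$. The canonical module $\Omega=\Hom_A(S/\fb_i,A)$ of $S/\fb_i$ has an $A$-basis $\{x^{-\gamma}\}$, dual to the monomials $x^\gamma$ in $x_i,\dots,x_j$ of degree at most $i$. For $i=0$, only $\gamma=0$ occurs. The variables $x_1,\dots,x_j$ act by contraction.

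Order the $\gamma$ lexicographically. The $A$-spans $\Omega_{\le\gamma}$ and $\Omega_{<\gamma}$ of the corresponding basis elements are $S$-submodules, with $\Omega_{\le\gamma}/\Omega_{<\gamma}\cong S/\x_j$. By filter regularity, $\Tor^S_a(R,\Omega)$ and $\Tor^S_a(R,\Omega/\Omega_{\le\gamma})$ have finite length for $a>0$.

Since $\mathbf R\!\Hom_S(\Omega,S)\cong(S/\fb_i)[-j]$, we have
\[
\Ext^{n-j}_S(R,S/\fb_i)\cong\Ext^n_S(R\otimes^{\mathbf L}_S\Omega,S).
\]
By local duality, its Matlis dual is $\HH^0_\n(R\otimes^{\mathbf L}_S\Omega)$. This equals $\HH^0_\n(\Omega/I\Omega)$, because the higher Tor modules have finite length. It therefore suffices to bound $\dim_kV'/V$ for submodules
\[
I\Omega\subseteq V\subseteq V'\subseteq(I\Omega)^{\sat},\qquad \n V'\subseteq V.
\]

For a submodule $W\subseteq\Omega$, let $W_\gamma\subseteq A$ be the image of $W\cap\Omega_{\le\gamma}$ in $\Omega_{\le\gamma}/\Omega_{<\gamma}$. The module $(I\Omega)_\gamma/\overline I$ is a quotient of $\Tor_1^S(R,\Omega/\Omega_{\le\gamma})$, so it has finite length. Hence
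\[
\overline I\subseteq V_\gamma\subseteq V'_\gamma\subseteq\overline I^{\,\sat}.
\]
By Proposition \ref{PropBS}, every element of $V'_\gamma$ of order greater than $j$ lies in $V_\gamma$.

Define the initial monomial of a power series to be its lexicographically first monomial of least degree. Let $\ini(W)$ be the set of all $y^\alpha x^{-\gamma}$ such that $y^\alpha$ is the initial monomial of an element of $W_\gamma$. Then $\Gamma=\ini(V')\setminus\ini(V)$ has $\sum_\gamma\ell(V'_\gamma/V_\gamma)=\dim_kV'/V$ elements, and it is contained in
\[
\Pi=\{y^\alpha x^{-\gamma}\mid|\alpha|\le j,\ |\gamma|\le i\}.
\]
Since $\n V'\subseteq V$, multiplying an element of $\ini(V')$ by a variable gives zero or an element of $\ini(V)$. So $\Gamma$ is an antichain for divisibility.

Let $\Pi_0\subseteq\Pi$ be defined by $|\alpha|-|\gamma|=j-i$. An element of $\Pi$ with $|\alpha|-|\gamma|=j-i+a$ and $a>0$ has the form $x_i^aw$ with $w\in\Pi_0$. An element with $|\alpha|-|\gamma|=j-i-a$ and $a>0$ has the form $w/y_1^a$ with $w\in\Pi_0$. The elements attached in this way to a given $w$ form, together with $w$, a chain. Therefore
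\[
|\Gamma|\le|\Pi_0|=\sum_{g=0}^i\binom{j-i+g}{g}\binom{n-i-1+g}{j-i+g}
=\binom{n-i-1}{j-i}\sum_{g=0}^i\binom{n-i-1+g}{g}=b(n,i,j).\qedhere
\]
\end{proof}

\section{Composition factors of local cohomology modules}

\subsection{Background on $F$-modules}

Our reference for $F$-modules is \cite{Lyu97}. From now on we write
\[
\M=\HH^{n-j}_I(S),\qquad K=\Ext^{n-j}_S(R,S).
\]
The surjections $S/I^{[q]}\to S/I$ induce maps $\beta_e\colon K\to\cF^eK$, and $\M=\varinjlim\cF^eK$. These maps are injective because $R$ is $F$-pure \cite[Theorem 1.3]{SW07}. Thus $K$ is a root of $\M$, and we regard the $\cF^eK$ as an increasing chain of submodules of $\M$.

If $\M'\subseteq\M''$ are $F$-submodules of $\M$, then $(K\cap\M'')/(K\cap\M')$ is a root of $\M''/\M'$, by exactness of $\cF$. We also recall that $\cF^e$ commutes with $\Ext_S(-,S)$ on finitely generated modules and with local cohomology. It preserves socle dimensions.

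The $F$-module $\M$ has finite length \cite[Theorem 3.2]{Lyu97}. A composition factor $\cL$ has a unique associated prime $Q$, and we call the Bass number $\mu^0(Q,\cL)$ its \emph{rank}. Let $r_Q$ be the sum of the ranks of the composition factors with associated prime $Q$.

Each $\cL$ is a finite direct sum of simple modules over the ring $D$ of differential operators of $S$ (see \cite[Theorem 5.6]{Lyu97} and \cite[Section 3.3]{Bli03}). Each summand contributes at least $1$ to $\mu^0(Q,\cL)$. The two lengths of $\M$ therefore satisfy
\begin{equation}\label{EqLengths}
\ell_F(\M)\le\ell_D(\M)\le\sum_Qr_Q.
\end{equation}

\subsection{The bound}

Let $G_\bullet$ be a finite free resolution of $R$ over $S$, and let $C$ be the cokernel of $G_{n-j-1}^*\to G_{n-j}^*$. Then $K\subseteq C$. For any ideal $\fb$, the module $\Ext^{n-j}_S(R,S/\fb)$ is a submodule of $C/\fb C$ that contains the image of $K$. This gives an inclusion
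\begin{equation}\label{EqInclusion}
K/(K\cap\fb C)\subseteq\Ext^{n-j}_S(R,S/\fb).
\end{equation}

For $u\in U_q$, lift $u\colon S/I\to S/I^{[q]}$ to a map $G_\bullet\to\cF^eG_\bullet$. Its dual induces a map $\cF^eC\to C$ that carries $\cF^eK$ into $K$. Let $\Phi_u(z)$ be the image of $z^{[q]}$. Then $\Phi_u\colon C\to C$ is additive, $\Phi_u(az)=a^q\Phi_u(z)$, and $\Phi_u(K)\subseteq K$. The composition $S/I^{[q]}\to S/I\to S/I^{[q]}$ is multiplication by $u$, so
\begin{equation}\label{EqPhi}
\beta_e(\Phi_u(z))=uz^{[q]}\qquad\text{for }z\in K.
\end{equation}
Inside $\M$, this says that $\Phi_u(z)=uz^{[q]}$. In particular, $\Phi_u$ preserves $K\cap\M'$ for every $F$-submodule $\M'$.

The next lemma contains \cite[Theorem A]{DGN21}, whose original proof is based on Ma's work \cite{Ma14}.

\begin{lemma}\label{LemCompatible}
Let $\cL=\M''/\M'$ be a composition factor of $\M$, with associated prime $Q$, and let $\overline K=(K\cap\M'')/(K\cap\M')$. Then $Q$ is compatible, $\ann\overline K=Q$, and the rank of $\cL$ is the length of $\overline K_Q$.
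\end{lemma}

\begin{proof}
Let $J=\ann\overline K$. For $u\in U_q$ we have $u\cF^e\overline K\subseteq\overline K$ inside $\cL$. Hence $uJ\subseteq\ann(\cF^e\overline K)=J^{[q]}$. Thus $J$ is compatible, and so it is radical and equals $Q$. Now $\overline K_Q$ is a vector space over $\kappa(Q)$, and $\cL_Q$ is the increasing union of the modules $\cF^e\overline K_Q$. Their socles all have dimension $\ell(\overline K_Q)$.
\end{proof}

\begin{lemma}\label{LemClosedPoint}
Let $0=\M_0\subseteq\dots\subseteq\M_m=\M$ be $F$-submodules, and let $K_a=K\cap\M_a$. The lengths of those $K_a/K_{a-1}$ that have finite length add up to at most $\binom{n-1}j$.
\end{lemma}

\begin{proof}
By Remark \ref{RemBaseChange}, we may assume that $S$ is complete and $k=\overline k$. Let $K'=K\cap\n C$. By \eqref{EqInclusion} and Proposition \ref{PropCount} with $i=0$, we have $\dim_kK/K'\le\binom{n-1}j$.

Suppose that $K_a/K_{a-1}$ has finite length, and let $z\in K_a\cap K'$. Choose $u\in U_q\setminus\n^{[q]}$. For $q\gg0$, the Artin--Rees lemma gives
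\[
\Phi_u(z)\in K_a\cap\n^qC\subseteq K_{a-1}.
\]
Thus $uz^{[q]}=0$ in $\M_a/\M_{a-1}$, and $z\in K_{a-1}$ by \eqref{EqInjective}. It follows that $K_a/K_{a-1}\cong(K_a+K')/(K_{a-1}+K')$. These are factors of a filtration of $K/K'$.
\end{proof}

\begin{thm}\label{ThmFactors}
If $r_Q>0$ and $t=\dim S/Q$, then $Q$ is compatible, $s\le t\le j$, and $r_Q\le\binom{n-t-1}{j-t}$. Moreover, for every $t$,
\[
\sum_{\dim S/Q=t,\ r_Q>0}r_Q\,e(S_P/QS_P)\le\binom{n-s}{t-s}\binom{n-t-1}{j-t}.
\]
Consequently, $\ell_F(\M)\le\ell_D(\M)\le L(n-s,j-s)$, where $L(n,j)=\sum_{t=0}^jb(n,t,j)$.
\end{thm}

\begin{proof}
By Lemma \ref{LemCompatible}, $Q$ is compatible, so $Q\subseteq P$ and $t\ge s$. Since $K_Q\ne0$, we have $n-t\ge n-j$.

Localize a composition series of $\M$ at $Q$, and apply Lemma \ref{LemClosedPoint} over $S_Q$. Here $n$ and $j$ become $n-t$ and $j-t$. Together with Lemma \ref{LemCompatible}, this gives the bound on $r_Q$.

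The primes $QS_P$ are compatible for $S_P/IS_P$ and have dimension $t-s$. So the displayed inequality follows from \eqref{EqHW} over $S_P$. The last assertion follows from \eqref{EqLengths}.
\end{proof}

\subsection{The case of equality}

Given a regular system of parameters and $\sigma\subseteq\{1,\dots,n\}$, let $\p_\sigma=(x_l\mid l\notin\sigma)$ and $x_\sigma=\prod_{l\in\sigma}x_l$. The ideal $I_j=\bigcap_{|\sigma|=j}\p_\sigma$ is generated by the squarefree monomials of degree $j+1$.

\begin{thm}\label{ThmEquality}
For $s\le j<n$, the following are equivalent:
\begin{enumerate}
\item $\ell_F(\M)=L(n-s,j-s)$;
\item $\ell_D(\M)=L(n-s,j-s)$;
\item $IS_P=I_{j-s}$ for some regular system of parameters of $S_P$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{ThmFactors} shows that (1) implies (2).

Assume (2). By \eqref{EqLengths}, $\sum r_Q=L(n-s,j-s)$. We localize at $P$ and rename $n-s$ and $j-s$ as $n$ and $j$. By \eqref{EqHW} and the bound on $r_Q$, for each $t\le j$ there are exactly $\binom nt$ compatible primes $Q$ of dimension $t$. Each has $r_Q>0$ and $e(S/Q)=1$. The excellent domain $S/Q$ is then regular, by Nagata's criterion.

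For $t=j$, the module $K_Q\ne0$ is dual to $\HH^0_Q(R_Q)$. Since $R$ is reduced, $Q$ is a minimal prime of $I$. This settles the case $j=0$, so let $j\ge1$.

Let $\fc_1,\dots,\fc_n$ be the compatible primes of dimension $1$, and let $\Sigma$ be the set of those of dimension $j$. Let $J_l$ be the intersection of the $\fc_m$ with $m\ne l$ and of the $\p\in\Sigma$ with $\p\not\subseteq\fc_l$. The ideal $J_l+\fc_l$ is compatible and $\n$-primary, so it equals $\n$. Choose $x_l\in J_l$ that maps to a uniformizer of $S/\fc_l$.

If $\sum a_mx_m\in\n^2+\fc_l$, then $a_l\in\n$. Hence $x_1,\dots,x_n$ is a regular system of parameters. For the same reason, given $\p\in\Sigma$, the $x_l$ with $\p\subseteq\fc_l$ are linearly independent in $\n/(\n^2+\p)$. There are at most $j$ of them, because $S/\p$ is regular. The other $x_l$ lie in $\p$, and they generate it, because $\p$ has height $n-j$. Counting shows that $\Sigma=\{\p_\sigma\mid|\sigma|=j\}$. The $\p_\tau$ with $|\tau|<j$ are sums of these. By \eqref{EqHW}, they are all the compatible primes of dimension less than $j$.

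Suppose that $I$ has a minimal prime $\p'\notin\Sigma$. The compatible ideal $\p'+I_j$ has dimension less than $j$, so it contains $I_{j-1}$. Since $I_j\subseteq\n I_{j-1}$, Nakayama's lemma gives $I_{j-1}\subseteq\p'$. Then $\p'$ contains a member of $\Sigma$, a contradiction. Hence $I=I_j$, which is (3).

Finally, assume (3). The $F$-module length does not increase under localization, so it suffices to show that $\ell_F(\HH^{n-j}_{I_j}(S))\ge L(n,j)$ for all $j<n$. This is clear for $j=0$. For $j\ge1$, the inclusion $V(I_{j-1})\subseteq V(I_j)$ gives an exact sequence of $F$-modules
\[
\HH^{n-j}_{I_j}(S)\longrightarrow\bigoplus_{|\sigma|=j}\HH^{n-j}_{\p_\sigma}(S)_{x_\sigma}\longrightarrow\HH^{n-j+1}_{I_{j-1}}(S).
\]
The summand indexed by $\sigma$ has a filtration with the $2^j$ nonzero factors $\HH^{n-|\tau|}_{\p_\tau}(S)$, for $\tau\subseteq\sigma$. The module on the right has length at most $L(n,j-1)$, by Theorem \ref{ThmFactors}. We conclude by the identity
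\[
L(n,j)+L(n,j-1)=\sum_{t=0}^j\binom nt\binom{n-t}{j-t}=2^j\binom nj.\qedhere
\]
\end{proof}

\begin{example}\label{ExSkeleton}
Given $0\le s\le j<n$, let $I$ be generated by the squarefree monomials of degree $j-s+1$ in $x_1,\dots,x_{n-s}$. Then $(x_1\cdots x_{n-s})^{q-1}\in U_q$. This shows that $R$ is $F$-pure and that $P\subseteq(x_1,\dots,x_{n-s})$. The latter ideal is the sum of the minimal primes of $I$, so it is compatible and equals $P$. Thus $R$ has splitting dimension $s$, and it attains the bound of Theorem \ref{ThmFactors} for every $t$.
\end{example}

\section{Lyubeznik numbers of $F$-pure rings}

\subsection{Localization at the splitting prime}

Recall that $\lambda_{i,j}(R)=0$ for $i>j$, and that $\HH^i_\n(\M)$ is a direct sum of $\lambda_{i,j}(R)$ copies of the injective hull of $k$ (see \cite{HS93} and \cite[Lemma 1.4 and 4.4]{Lyu93}).

Let $N=\Ext^{n-i}_S(K,S)$, and let $\psi_e\colon\cF^eN\to N$ be induced by $\beta_e$. The map $f(z)=\psi_1(z^{[p]})$ is $p$-linear, and $f^e(z)=\psi_e(z^{[q]})$. For a prime $Q\supseteq I$, set
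\[
\rho(Q)=\min_e\ \rank(\psi_e\otimes\kappa(Q)).
\]
The following lemma is a local version of Zhang's description of Lyubeznik numbers by stable parts \cite{Zha11}. It does not use $F$-purity.

\begin{lemma}\label{LemStable}
If $\dim S/Q=t$, then $\lambda_{i-t,j-t}(R_Q)=\rho(Q)$.
\end{lemma}

\begin{proof}
If $t>\min(i,j)$, then $N_Q=0$. Otherwise we localize and assume that $Q=\n$. By local duality, the socle of $\HH^i_\n(\M)$ is the direct limit of the $k$-duals of the spaces $\cF^eN\otimes k$. The map from stage $e$ to stage $e+a$ is the transpose of $\cF^e(\psi_a)\otimes k$, which has the same rank as $\psi_a\otimes k$. So the limit has dimension $\rho(\n)$.
\end{proof}

\begin{thm}\label{ThmLocalization}
For all $i$ and $j$, we have $\lambda_{i,j}(R)\le\lambda_{i-s,j-s}(R_{\cP(R)})$.
\end{thm}

\begin{proof}
We must show that $\rho(\n)\le\rho(P)$. Ranks do not change under field extensions, so by Remark \ref{RemBaseChange} we may assume that $S$ is complete and $k=\overline k$.

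Then $N/\n N$ contains $\rho(\n)$ linearly independent vectors fixed by $f$. If $z\in N$ lifts one of them, the sequence $f^e(z)$ converges to a fixed lift. We obtain an $\mathbb F_p$-space $V\subseteq N$ of fixed vectors, of dimension $\rho(\n)$.

Let $0\ne z\in V$, and suppose that $cz=0$. Then $\psi_e(cz^{[q]})=0$. For $u\in U_q$, multiplication by $u$ on $S/I^{[q]}$ factors through $S/I$. Hence multiplication by $u$ on $\cF^eN$ factors through $\psi_e$, and $ucz^{[q]}=0$. By \eqref{EqInjective}, $cU_q\subseteq\n^{[q]}$ for all $q$, that is, $c\in P$. Thus $z\ne0$ in $N_P$.

Moreover, $z\notin PN_P$, since otherwise $z=f^e(z)\in P^qN_P$ for all $q$. So $V$ injects into $N\otimes\kappa(P)$. Fixed vectors that are independent over $\mathbb F_p$ are independent over $\kappa(P)$: normalize a shortest relation to have a coefficient $1$, and subtract its image under $f$. As $V$ lies in the image of every $\psi_e$, we get $\rho(P)\ge\rho(\n)$.
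\end{proof}

In particular, $\lambda_{i,j}(R)=0$ if $i<s$ or $j<s+\depth R_{\cP(R)}$, which recovers the vanishing in \cite[Theorem B]{DGN21}. The depth here is positive unless $R$ is strongly $F$-regular, in which case $\lambda_{s,s}(R)=1$.

\subsection{The bounds}

\begin{thm}\label{ThmEntries}
For $0\le i\le j<n$, we have $\lambda_{i,j}(R)\le\binom{n-s}{i-s}\binom{n-i-1}{j-i}$.
\end{thm}

\begin{proof}
By Theorem \ref{ThmLocalization}, it suffices to prove $\lambda_{i,j}(R)\le b(n,i,j)$ for every $F$-pure $R$, and then apply this to $R_{\cP(R)}$. We may assume that $S$ is complete and $k=\overline k$. Let $B=C/K$, and choose $x_1,\dots,x_n$ general for $R$, $K$, $C$ and $B$, with constant $c$. Put $x=x_1\cdots x_i$.

By filter regularity, $\HH^a_{\x_i}(K)$ is $\n$-torsion for $a<i$. So is $\HH^a_{\x_i}(\M)=\varinjlim\cF^e\HH^a_{\x_i}(K)$. It follows that $\HH^i_\n(\M)=\HH^0_\n(\HH^i_{\x_i}(\M))$. Also,
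\[
\HH^i_{\x_i}(\M)=\varinjlim_e\ \cF^eK/\x_i^{[q]}\cF^eK=\varinjlim_e\ \cF^e(K/\x_iK).
\]
Let $Z=(\x_iK)^{\sat}\subseteq K$, and let $Y\subseteq\HH^i_{\x_i}(K)$ be its image under $z\mapsto[z/x]$. Since $\HH^0_\n$ commutes with $\cF^e$ and with direct limits, $\HH^i_\n(\M)=\varinjlim\cF^eY$. Hence $\lambda_{i,j}(R)$ is at most the socle dimension of $Y$.

We claim that $[z/x]=0$ for $z\in Z\cap\fb_iC$. Given the claim, $Y$ is a subquotient of $\Ext^{n-j}_S(R,S/\fb_i)$ by \eqref{EqInclusion}, and Proposition \ref{PropCount} finishes the proof.

To prove the claim, take $q>\max(c,1)$ and $u\in U_q\setminus\n^{[q]}$. Set
\[
z'=\Phi_u(z)\in(\x_i^{[q]}K)^{\sat}\cap\fb_i^{[q]}C.
\]
By \eqref{EqPhi}, $\beta_e$ carries $[z'/x^q]$ to $u[z/x]^{[q]}$. By \eqref{EqInjective}, it is enough to show that $[z'/x^q]=0$ in $\HH^i_{\x_i}(K)$.

If $i=0$, then $z'\in\HH^0_\n(C)\cap\n^qC=0$. Let $i\ge1$, and write $\mathfrak a=\x_{i-1}^{[q]}$. Since $\fb_i^{[q]}\subseteq\mathfrak a+\n^{(i+1)q}$, the element $z'$ is congruent modulo $\mathfrak aC$ to an element of $\n^{(i+1)q}C\cap(\x_i^{[q]}C)^{\sat}$. Lemma \ref{LemGeneral} for $C$ gives
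\[
z'-x_i^qv\in\mathfrak aC\qquad\text{for some }v\in\n^{iq}C.
\]
The image $\overline v\in B$ satisfies $x_i^q\overline v\in\mathfrak aB$, because $z'\in K$. By filter regularity, $\overline v\in(\mathfrak aB)^{\sat}\cap\n^{iq}B$. Lemma \ref{LemGeneral} for $B$ now gives $\overline v\in\mathfrak aB$. After changing $v$ by an element of $\mathfrak aC$, we may assume that $v\in K$.

Then $z'-x_i^qv\in K\cap\mathfrak aC$. The module $(K\cap\mathfrak aC)/\mathfrak aK$ is a quotient of $\Tor_1^S(S/\mathfrak a,B)$, which has finite length. So $x_i^a(z'-x_i^qv)\in\mathfrak aK$ for some $a$, and $[z'/x^q]=0$.
\end{proof}

For the diagonal we use the following theorem \cite{Zha07}. Suppose that $R$ is complete of dimension $d$, with algebraically closed residue field. Then $\lambda_{d,d}(R)$ is the number of connected components of the Hochster--Huneke graph. The vertices of this graph are the $d$-dimensional components of $R$, and two are adjacent when they meet in dimension $d-1$.

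\begin{thm}\label{ThmDiagonal}
For $s<j<n$, we have $\lambda_{j,j}(R)\le\frac1{j-s}\binom{n-s}{j-s-1}$.
\end{thm}

\begin{proof}
As before, it suffices to prove $j\lambda_{j,j}(R)\le\binom n{j-1}$ for $j\ge1$, with $S$ complete and $k=\overline k$.

Let $J$ be the intersection of the $j$-dimensional minimal primes of $I$. The map $\HH^{n-j}_J(S)\to\M$ is an isomorphism at every prime of dimension at least $j$. Indeed, since $R$ is reduced, both modules vanish at such a prime unless it is a minimal prime of $J$. So its kernel and cokernel have support of dimension less than $j$, and it induces a surjection on $\HH^j_\n$. If $J=S$, there is nothing more to prove. Otherwise $\lambda_{j,j}(R)\le\lambda_{j,j}(S/J)$, and $S/J$ is $F$-pure. We may thus assume that $R$ is equidimensional of dimension $j$.

Let $\lambda=\lambda_{j,j}(R)$. If $j=1$, then $\lambda=1$, so let $j\ge2$. Let $R_1,\dots,R_\lambda$ be the reduced quotients of $R$ given by the connected components of the graph, and let $R'=\prod R_a$. Then $R\subseteq R'$ and $\dim R'/R\le j-2$.

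Choose $x_1,\dots,x_n$ general for $R'/R$, so that $(R'/R)/\x_{j-2}(R'/R)$ has finite length. For $z\in\n^{j-1}R'$ and $q\gg0$, Lemma \ref{LemGeneral} gives $z^q\in R+\x_{j-2}^{[q]}R'$. A splitting $F^e_*R\to R$ descends to each $R_a$, and so it extends to $R'$. Applying it yields $z\in R+\x_{j-2}R'$.

Let $R''=R'/\x_{j-2}R'$ and $A=S/(\x_{j-2}+\n^j)$. We have shown that $\n^{j-1}R''/\n^jR''$ lies in the image of $A\to R''/\n^jR''$. It is therefore a subquotient $V'/V$ of $A$ killed by $\n$. Since $R''$ is a product of $\lambda$ local rings of dimension at least $2$, this subquotient has length at least $j\lambda$. Thus
\[
j\lambda\le\ell(V'/x_{j-1}V')=\ell(0:_{V'}x_{j-1})\le\ell(0:_Ax_{j-1})=\ell(A/x_{j-1}A)=\binom n{j-1}.\qedhere
\]
\end{proof}

\subsection{Examples}\label{SubsecExamples}

In the first two examples we use Stanley--Reisner rings, which are $F$-pure, localized at the irrelevant ideal. No vertex lies in every facet, so $s=0$ by the argument of Example \ref{ExSkeleton}. Adjoining $s$ variables raises the splitting dimension to $s$ and shifts both indices of the Lyubeznik table by $s$. Hence these examples cover every $s$.

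\begin{example}
Let $2\le j<n$. A Steiner system $S(j-1,j,n)$ is a family of $j$-subsets of an $n$-set such that every $(j-1)$-subset lies in exactly one of them. Take these sets as the facets of a complex. Its Hochster--Huneke graph has $\frac1j\binom n{j-1}$ vertices and no edges, so equality holds in Theorem \ref{ThmDiagonal}. For fixed $j$, such systems exist for infinitely many $n$ \cite{Kee14}.
\end{example}

\begin{example}
For $d,m\ge2$, let $\Delta_d$ have vertex set $\{1,\dots,d\}\times\mathbb Z/m$, so that $n=dm$. Its facets are the sets $\{(1,a_1),\dots,(d,a_d)\}$ with $\sum a_l=0$. Two facets share at most $d-2$ vertices, so $\lambda_{d,d}=m^{d-1}$.

The $(d-2)$-skeleton of $\Delta_d$ is that of a join of $d$ sets of points, and so it is Cohen--Macaulay. Hence $k[\Delta_d]$ has depth at least $d-1$. The spectral sequence $\HH^a_\n\HH^b_I(S)\Rightarrow\HH^{a+b}_\n(S)$ then gives an exact sequence
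\[
\HH^{d-2}_\n\HH^{n-d+1}_I(S)\longrightarrow\HH^d_\n\HH^{n-d}_I(S)\longrightarrow\HH^n_\n(S).
\]
Therefore $\lambda_{d-2,d-1}\ge m^{d-1}-1$.

Given $i<j$, take the join of $\Delta_{i+2}$ with $j-i-1$ copies of $\Delta_2$. It has $n=(2j-i)m$ vertices, and the K\"unneth formula gives
\[
\lambda_{i,j}\ge(m^{i+1}-1)(m-1)^{j-i-1}.
\]
For fixed $i<j$, this and $b(n,i,j)$ both grow like a positive constant times $n^j$.
\end{example}

Our last example shows that Theorem \ref{ThmLocalization} cannot be improved to an equality.

\begin{example}\label{ExStrict}
Let $k$ be algebraically closed of odd characteristic. Let $\fc=(a,b)k[[a,b,w]]$ and $R=k[[w^2]]+\fc$. For $g\in\{0,2\}$, consider the $p^{-1}$-linear map
\[
a^\alpha b^\beta w^\gamma\longmapsto a^{\alpha/p}b^{\beta/p}w^{(\gamma-g)/p},
\]
where a monomial with a fractional exponent is read as zero. Both maps preserve $R$. The one with $g=0$ is a splitting. The one with $g=2$ sends $w^2$ to $1$, so the maximal ideal is not compatible. The conductor $\fc$ is compatible \cite{Sch10}, and $R/\fc=k[[w^2]]$. Hence $\cP(R)=\fc$ and $s=1$.

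Since $R$ is a complete domain of dimension $3$, we have $\lambda_{3,3}(R)=1$. On the other hand, the normalization of $R_\fc$ is a regular local ring whose residue field $k((w))$ is separable of degree $2$ over $k((w^2))$. So the strict henselization of $R_\fc$ has two branches, which meet only at the closed point. This gives $\lambda_{2,2}(R_\fc)=2$.
\end{example}

\end{document}
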